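\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{$BF$ gravity without constraints in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General relativity is a constrained $BF$ theory in every dimension. Its formulations as a $BF$ theory plus a potential, with no Lagrange multipliers, have been limited to three and four dimensions. We construct such a formulation for every dimension $D\geq4$ and every cosmological constant $\Lambda$, with two copies of the Lorentz group as gauge group. One copy suffices if $D$ is even and $\Lambda\neq0$. In all the remaining cases with $D\geq5$, we prove that no gauge group of dimension less than $D(D-1)$ containing the Lorentz group admits a smooth potential, provided that the connection is built from the spin connection and the frame, and that the $B$ field is algebraic in the curvature. Within this class, our formulations have gauge groups of the least possible dimension.
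\end{abstract}

\section{Introduction}

Let $\mathcal{M}$ be an oriented $D$-dimensional manifold and let $G$ be a Lie group with Lie algebra $\g$. A $BF$ theory with a potential is defined by
\begin{equation}\label{BFV}
S[A,B]=\int_{\mathcal M}\big[\langle B\wedge F[A]\rangle-V(B)\big].
\end{equation}
Here $A$ is a $G$-connection with curvature $F$, $B$ is a $\g^*$-valued $(D-2)$-form, and $V$ is a $D$-form that depends only on the value of $B$ at the same point. The equations of motion are
\begin{align}
\delta B:&\quad F=V'(B),\label{eomB}\\
\delta A:&\quad d_AB=0.\label{eomA}
\end{align}
Covariance under rescalings of the coordinates requires
\begin{equation}\label{euler}
\langle B\wedge V'(B)\rangle=\frac{D}{D-2}\,V(B).
\end{equation}
For $D\geq5$ this degree of homogeneity is not an integer, so a nonzero potential cannot be polynomial or even rational. As with the matrix square roots used in four dimensions, one works on an open set of $B$ fields and on a branch of $V$.

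\paragraph{Earlier work.}
The review \cite{CGM} describes two ways of deforming $BF$ theory into general relativity. The first imposes simplicity constraints on $B$ through Lagrange multipliers. It goes back to Plebanski \cite{Pleb} and was extended to all dimensions by Freidel, Krasnov, and Puzio \cite{FKP}. For $D>4$ the constraints are highly reducible. Their canonical analysis was revisited in \cite{CEM,MEC}.

The second way uses a potential. Three-dimensional gravity has the form (\ref{BFV}) from the outset \cite{Witten}. In four dimensions there are the (anti-)de Sitter action of Freidel and Starodubtsev \cite{FS}, whose potential is only Lorentz invariant, and the chiral action of Herfray and Krasnov \cite{HK}. The latter is the Legendre transform of the pure connection action plus a topological term, as explained in section 2.2 of \cite{CGM}. Mitsou \cite{Mitsou} later found the real four-dimensional potential for the Lorentz group, including the case $\Lambda=0$. Krasnov and Mitsou \cite{KM} showed that a generic Lorentz connection theory in four dimensions has extra degrees of freedom, so the potential must be very special. For $D>4$, Basile, Bekaert, and Boulanger \cite{BBB} obtained a pure spin connection action at the linearized level. To our knowledge, no action of the form (\ref{BFV}) has been given for general relativity in any dimension above four.

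The aim of this paper is to give such actions and to determine how large their gauge group must be. We treat classical vacuum gravity in both signatures. We write $SO(\sigma)$ for $SO(D)$ or $SO(1,D-1)$ and call either one the Lorentz group. Its dimension is $N:=D(D-1)/2$. The results are the following.
\begin{itemize}
\item[(A)] \emph{If $D\geq6$ is even and $\Lambda\neq0$, there is a gauge-invariant real analytic potential for $G=SO(\sigma)$ whose solutions are, up to gauge, Einstein metrics with cosmological constant $\Lambda$. Every such metric is obtained wherever its Weyl tensor avoids a proper algebraic subset that does not contain zero.}
\item[(B)] \emph{For every $D\geq4$ and every $\Lambda$, there is a gauge-invariant real analytic potential for $G=SO(\sigma)\times SO(\sigma)$ whose solutions are, up to gauge, Einstein metrics with cosmological constant $\Lambda$. It depends on a small parameter $\gamma\neq0$. Every such metric whose curvature components are less than $\epsilon/|\gamma|$ is obtained, where $\epsilon>0$ depends only on $D$.}
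\item[(C)] \emph{Let $D\geq5$, and suppose that $D$ is odd or $\Lambda=0$. If $\g\supset\so(\sigma)$ and $\dim\g<2N$, then no smooth potential accommodates general relativity in the sense of section \ref{sec:hyp}.}
\end{itemize}
Section \ref{sec:prelim} sets up the Legendre transform. Sections \ref{sec:even}, \ref{sec:all}, and \ref{sec:nogo} establish (A), (B), and (C), respectively. Section \ref{sec:nogo} also shows that the $B$ field of (A) is unique on shell, up to normalization and one parameter.

\section{From first-order Lagrangians to potentials}\label{sec:prelim}

\subsection{Notation}

We use the algebra of double forms \cite{Kulk}. Let $\theta_I$ be an orthonormal basis of the internal space $\mathbb{R}^D$, with metric $\eta=\mathrm{diag}(\sigma,1,\dots,1)$. Let $\Omega^{p,q}$ be the space of $p$-forms with values in $\wedge^q\mathbb{R}^D$, with product
\[
(\mu\otimes u)(\nu\otimes v):=(\mu\wedge\nu)\otimes(u\wedge v).
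\]
Elements with $p=q$ commute with each other. We put $X^{(k)}:=X^k/k!$, which is zero for $k<0$. We identify $\Omega^{D,D}$ with the $D$-forms by sending the product of all the $\theta_I$ to $1$.

A frame is an invertible, positively oriented element $e=e^I\theta_I\in\Omega^{1,1}$, and $e^{(D)}$ is its volume form. For the Lorentz group we have $F=\frac12F^{IJ}\theta_I\theta_J\in\Omega^{2,2}$ and $B\in\Omega^{D-2,D-2}$, and the pairing in (\ref{BFV}) is the product $BF$. The torsion $T:=d_Ae$ satisfies $d_Ae^{(k)}=Te^{(k-1)}$. Palatini's Lagrangian is $e^{(D-2)}F-\Lambda e^{(D)}$, with equations of motion
\begin{equation}\label{pal}
Te^{(D-3)}=0,\qquad e^{(D-3)}F=\Lambda e^{(D-1)}.
\end{equation}
As is well known, the first equation is equivalent to $T=0$. The second is then Einstein's equation.

Given a frame, $h\in\Omega^{1,1}$ becomes a matrix $h^I{}_J$. Likewise $Q\in\Omega^{2,2}$ becomes an endomorphism $Q^{IJ}{}_{KL}$ of $\wedge^2\mathbb{R}^D$, with $e^{(2)}$ corresponding to the identity. Composition is denoted by $\circ$, and we set
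\[
\tr Q:=\tfrac12Q^{IJ}{}_{IJ},\qquad \rho(Q)^I{}_J:=Q^{IK}{}_{JK}.
\]
To $B$ we associate the endomorphism $b^{KL}{}_{IJ}$ defined by $BQ=\tr(b\circ Q)\,e^{(D)}$ for all $Q$. Expanding the generalized Kronecker deltas gives
\begin{align}
e^{(D-2)}h^2&=\big[(\tr h)^2-\tr(h\circ h)\big]e^{(D)},\label{qh}\\
e^{(D-4)}Q^2&=\big[\tr(Q\circ Q)-\tr(\rho(Q)\circ\rho(Q))+(\tr Q)^2\big]e^{(D)}.\label{qQ}
\end{align}
The form (\ref{qh}) is nondegenerate, and symmetric and antisymmetric matrices are orthogonal for it.

To diagonalize (\ref{qQ}), we use $\rho(eh)=(D-2)h+(\tr h)\mathbf 1$ and $\tr((eh)\circ Q)=\tr(h\circ\rho(Q))$. They show that $\Omega^{2,2}$ is the sum of the subspaces
\[
\{Q:\rho(Q)=0\},\qquad\{eh:\tr h=0\},\qquad\mathbb{R}\,e^{(2)},
\]
which are orthogonal for both $\tr(Q\circ Q)$ and (\ref{qQ}). On them, the bracket in (\ref{qQ}) equals $\tr(Q\circ Q)$ multiplied by $1$, $-(D-3)$, and $(D-2)(D-3)/2$, respectively. Hence (\ref{qQ}) is nondegenerate for $D\geq4$. Inverting the three factors gives the dual quadratic form
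\begin{equation}\label{K}
\mathcal K(b):=\tr(b\circ b)-\frac{\tr(\rho(b)\circ\rho(b))}{D-3}+\frac{2(\tr b)^2}{(D-2)(D-3)}.
\end{equation}
The same decomposition shows that the second equation in (\ref{pal}) is equivalent to
\begin{equation}\label{lambda}
F=\lambda e^{(2)}+\chi,\qquad\rho(\chi)=0,\qquad\lambda:=\frac{2\Lambda}{(D-1)(D-2)}.
\end{equation}
When $T=0$, the tensor $\chi$ is the Weyl tensor $W$.

\subsection{Legendre transform}\label{sec:legendre}

Let $\LL(y,Q)$ be a polynomial $D$-form, where $y$ stands for one or more frames and $Q$ takes the place of the curvature. Call $(y,Q)$ \emph{regular} if $\partial_y\LL=0$ there and the Hessian of $\LL$ in all the variables $(y,Q)$ is nondegenerate. On the set $\CC$ of regular points, define
\begin{equation}\label{leg}
B:=\partial_Q\LL,\qquad V:=BQ-\LL.
\end{equation}
At a regular point the map $(y,Q)\mapsto(\partial_y\LL,\partial_Q\LL)$ has invertible Jacobian. Therefore $\CC$ is an analytic manifold on which \emph{all the components of $B$ are local coordinates}. Thus $B$ ranges over an open set and obeys no constraint. The function $V(B)$ is algebraic and real analytic, and its branches are the sheets of $\CC$. It inherits every gauge and diffeomorphism symmetry of $\LL$.

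Since $\partial_y\LL=0$ on $\CC$, differentiating (\ref{leg}) gives $V'(B)=Q$. The equations (\ref{eomB}) and (\ref{eomA}) are then
\begin{equation}\label{eom}
F=Q,\qquad d_A\,\partial_Q\LL(y,F)=0,
\end{equation}
with $(y,Q)\in\CC$. The difficulty is to find an $\LL$ that describes general relativity and has regular points. Palatini's Lagrangian has none for $D\geq4$, because it is linear in $Q$ and $\partial_Q\LL$ depends on only $D^2<N^2$ variables.

One computation will settle regularity in both of our constructions. Put $X:=Q-\lambda e^{(2)}$ and suppose that
\begin{equation}\label{expand}
\LL=\lambda(D-1)a_1e^{(D)}+a_1e^{(D-2)}X+\tfrac12a_2e^{(D-4)}X^2+O(X^3),\qquad a_2\neq0.
\end{equation}
Fix $B=a_1e^{(D-2)}$, and expand $BQ-\LL$ in $X$ and in a variation $h$ of the frame. The linear terms cancel, so the Hessian may be computed in these variables. The quadratic terms are
\[
-\tfrac12\big[\lambda(D-2)a_1e^{(D-2)}h^2+2a_1e^{(D-3)}hX+a_2e^{(D-4)}X^2\big].
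\]
Using $e^{(D-4)}e=(D-3)e^{(D-3)}$ and $e^{(D-4)}e^2=(D-2)(D-3)e^{(D-2)}$, we complete the square and obtain
\begin{equation}\label{hess}
-\frac{a_2}{2}\,e^{(D-4)}\Big(X+\frac{a_1\,eh}{(D-3)a_2}\Big)^2
+\frac{(D-2)\,a_1\,[a_1-(D-3)\lambda a_2]}{2(D-3)\,a_2}\,e^{(D-2)}h^2.
\end{equation}

\section{$BF$ formulation of even-dimensional general relativity}\label{sec:even}

\subsection{Action principle}

Let $D=2n\geq6$ and $\Lambda\neq0$. Following the four-dimensional idea of \cite{HK,CGM,Mitsou}, we add a topological term, here the Euler form:
\begin{equation}\label{Leven}
\LL=e^{(D-2)}Q-\Lambda e^{(D)}+\alpha Q^{(n)}.
\end{equation}
The new term does not contain the frame. Hence $\partial_e\LL=0$ is still solved by (\ref{lambda}), and (\ref{leg}) gives the potential in polynomial parametric form:
\begin{equation}\label{Veven}
B=e^{(D-2)}+\alpha Q^{(n-1)},\qquad V=\Lambda e^{(D)}+\alpha(n-1)Q^{(n)},
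\end{equation}
where $Q=\lambda e^{(2)}+\chi$ and $\rho(\chi)=0$.

We have to show that $(e,\chi)$ is determined locally by $B$. Since $(e^{(2)})^{(j)}=(2j-1)!!\,e^{(2j)}$, the Lagrangian (\ref{Leven}) has the form (\ref{expand}) with
\[
a_1=1+\alpha\lambda^{n-1}(D-3)!!,\qquad a_2=\alpha\lambda^{n-2}(D-5)!!,\qquad a_1-(D-3)\lambda a_2=1.
\]
By (\ref{hess}) and the nondegeneracy of (\ref{qh}) and (\ref{qQ}), the point $\chi=0$ is regular provided that
\begin{equation}\label{condeven}
\alpha\neq0,\qquad1+\alpha\lambda^{n-1}(D-3)!!\neq0.
\end{equation}
We assume (\ref{condeven}). In frame components, the determinant of the Hessian is then a polynomial $\Delta(\chi)$ with $\Delta(0)\neq0$, and $\CC$ is the set $\Delta(\chi)\neq0$.

\subsection{Deriving Einstein's equations}

The first equation in (\ref{eom}) says that $F=\lambda e^{(2)}+\chi$. The Bianchi identity gives $d_AF^{(n-1)}=0$, so the second equation reduces to
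\[
d_AB=Te^{(D-3)}=0.
\]
These are the equations (\ref{pal}). Thus $A$ is the spin connection of $e$, and the metric of $e$ is Einstein. Conversely, take an Einstein metric with $\Delta(W)\neq0$. Its spin connection and the $B$ field (\ref{Veven}), with $\chi=W$, solve (\ref{eom}). This proves (A).

\paragraph{Remarks.} (i) For $n=2$ the same derivation holds even when $\Lambda=0$, because $a_2=\alpha$. This is the known four-dimensional situation \cite{Mitsou}. (ii) For $n\geq3$ the coefficient $a_2$ vanishes with $\Lambda$, and in odd dimensions there is no Euler form. Section \ref{sec:nogo} shows that these failures are not peculiar to (\ref{Leven}).

\section{$BF$ formulation of general relativity in all dimensions}\label{sec:all}

\subsection{Action principle}

Now let $D\geq4$ and let $\Lambda$ be arbitrary. We replace the Euler form by a difference of two Gauss--Bonnet terms. The difference contributes to the Hessian, but it cancels once both connections are torsion-free.

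Take $G=SO(\sigma)\times SO(\sigma)$, with fields $A_\pm$ and $B_\pm$. Let $y=(e_+,e_-)$ range over the pairs of frames \emph{that define the same metric $g$}. Each factor of $G$ acts on its own frame, and the two frames have the same volume form $e^{(D)}$. We set
\begin{equation}\label{Ldouble}
\LL=\sum_\pm\Big[w_\pm e_\pm^{(D-2)}Q_\pm\pm\frac{\gamma}{2}\,e_\pm^{(D-4)}Q_\pm^2\Big]-\Lambda e^{(D)},
\qquad w_+=2,\quad w_-=-1,
\end{equation}
with $\gamma\neq0$. This Lagrangian is invariant under the whole of $G$. Equation (\ref{leg}) gives
\begin{equation}\label{Bdouble}
B_\pm=w_\pm e_\pm^{(D-2)}\pm\gamma\,e_\pm^{(D-4)}Q_\pm .
\end{equation}
Since (\ref{Ldouble}) is quadratic in $Q_\pm$, these variables can be eliminated with the help of (\ref{K}). The action principle is
\begin{gather}
S[A_\pm,B_\pm]=\int_{\mathcal M}\big[B_+F[A_+]+B_-F[A_-]-V(B_+,B_-)\big],\label{Sdouble}\\
V(B_+,B_-)=\operatorname*{stat}_{(e_+,e_-)}\Big\{\Big[\frac{\mathcal K(b_+-2\cdot\mathbf 1)-\mathcal K(b_-+\mathbf 1)}{2\gamma}+\Lambda\Big]e^{(D)}\Big\}.\label{Vdouble}
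\end{gather}
Here $b_\pm$ represents $B_\pm$ in the frame $e_\pm$, and ``stat'' denotes the value at a nondegenerate stationary point.

We work on the open, invariant part of $\CC$ where the two linear maps
\begin{equation}\label{tau}
\tau_\pm:\Omega^{2,1}\to\Omega^{D-1,D-2},\qquad
T\mapsto T\big(w_\pm e_\pm^{(D-3)}\pm\gamma\,e_\pm^{(D-5)}Q_\pm\big)
\end{equation}
are invertible. We keep the name $\CC$ for this part.

\subsection{Domain of the potential}\label{sec:domain}

Written in terms of $q_\pm:=\gamma Q_\pm$, the Lagrangian $\gamma\LL$ contains $\gamma$ only through $\gamma\Lambda$. Consider first the point $e_+=e_-=e$, $q_\pm=0$, with $\gamma\Lambda=0$. The maps (\ref{tau}) are invertible there, since $T\mapsto Te^{(D-3)}$ is injective and the two spaces have the same dimension.

Each summand of $\gamma\LL$ has the form (\ref{expand}), with $\lambda=0$, $a_1=w_\pm$, and $a_2=\pm1$, and each is separately stationary in its frame. The Hessian is therefore the sum of two expressions (\ref{hess}), restricted to variations that keep the two metrics equal. These variations are
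\begin{equation}\label{tangent}
h_\pm=s+r_\pm,\qquad s\ \text{symmetric},\quad r_\pm\ \text{antisymmetric}.
\end{equation}
The two completed squares are nondegenerate in the shifted $q_\pm$. What remains is
\[
\frac{D-2}{2(D-3)}\,e^{(D-2)}\big(w_+^2h_+^2-w_-^2h_-^2\big)
=\frac{D-2}{2(D-3)}\,e^{(D-2)}\big(3s^2+4r_+^2-r_-^2\big),
\]
which is nondegenerate by (\ref{qh}). This is the reason for choosing unequal weights $w_\pm$.

By continuity there is an $\epsilon>0$, depending only on $D$, with the following property. Any stationary point with $e_+=e_-$ belongs to $\CC$ if the frame components of $\gamma Q_\pm$ and the number $\gamma\lambda$ are less than $\epsilon$ in absolute value. We assume $|\gamma\lambda|<\epsilon$.

\subsection{Deriving Einstein's equations}

Consider a solution of (\ref{eom}), so that $F[A_\pm]=Q_\pm$. Let $T_\pm:=d_{A_\pm}e_\pm$. Equation (\ref{Bdouble}) and the Bianchi identities give
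\[
0=d_{A_\pm}B_\pm=\tau_\pm(T_\pm).
\]
Hence $T_+=T_-=0$. A gauge transformation in the second factor of $G$ sets $e_-=e_+=:e$. Both connections are then equal to the spin connection $\omega$ of $e$, and $Q_+=Q_-=R$ is the Riemann curvature.

Stationarity of $\LL$ under $h_+=h_-$ now reads
\begin{equation}\label{einstein}
0=\sum_\pm\Big[w_\pm e^{(D-3)}R\pm\frac\gamma2\,e^{(D-5)}R^2\Big]-\Lambda e^{(D-1)}
=e^{(D-3)}R-\Lambda e^{(D-1)},
\end{equation}
where we used $w_++w_-=1$. This is Einstein's equation, with no correction in $\gamma$.

Conversely, let $e$ be a frame of an Einstein metric with cosmological constant $\Lambda$. Put $e_\pm=e$, $A_\pm=\omega$, and $Q_\pm=R$. By (\ref{einstein}), $\LL$ is stationary under $h_+=h_-$. The only other variation in (\ref{tangent}) is $h_+=0$, $h_-=r$ with $r$ antisymmetric, for which
\[
\delta\LL=\Big[w_-e^{(D-3)}R-\frac\gamma2\,e^{(D-5)}R^2\Big]r.
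\]
The frame and $\eta$ allow us to exchange the form indices with the internal ones. This exchange is an automorphism of the algebra of double forms. It fixes $e$, $R$, and the elements of $\Omega^{D,D}$, and it sends $r$ to $-r$. Thus $\delta\LL=0$.

By section \ref{sec:domain}, these data lie in $\CC$ wherever $|\gamma R^{IJ}{}_{KL}|<\epsilon$ in some orthonormal frame. Finally, $d_\omega B_\pm=\tau_\pm(0)=0$, so (\ref{eom}) holds. This proves (B). In particular, any relatively compact region of any Einstein manifold is a solution of (\ref{Sdouble}) for all small enough $\gamma$.

\paragraph{Remark.} In the gauge $e_+=e_-$, all solutions have $A_\pm=\omega$ and $B_++B_-=e^{(D-2)}$. The symplectic potential of (\ref{Sdouble}) therefore restricts on the solutions to
\[
B_+\delta A_++B_-\delta A_-=e^{(D-2)}\delta\omega,
\]
which is that of Palatini's action. The covariant phase space is thus an open part of that of general relativity, and the second connection carries no additional degrees of freedom.

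\section{Obstruction for smaller gauge groups}\label{sec:nogo}

\subsection{Hypotheses}\label{sec:hyp}

Let $D\geq5$ and $\g\supset\so(\sigma)$, and let $\WW$ be the space of algebraic Weyl tensors. Let $V$ be any smooth function on an open set of $B$ fields that satisfies (\ref{euler}). We do not require $V$ to be $G$-invariant, nor its Hessian to be nondegenerate.

We say that $V$ \emph{accommodates general relativity} if there are
\begin{itemize}
\item an $\so(\sigma)$-equivariant linear map $\phi:\mathbb{R}^D\to\g$, possibly zero, and
\item a smooth $\so(\sigma)$-equivariant function $\mathcal B$ from a ball around $0\in\WW$ to the domain of $V$,
\end{itemize}
with the following property. For every local Einstein metric with cosmological constant $\Lambda$ whose Weyl tensor lies in the ball, the fields
\begin{equation}\label{ansatz}
A=\omega+\phi(e),\qquad B=\mathcal B(W)\quad\text{(in frame components)}
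\end{equation}
solve (\ref{eomB}) and (\ref{eomA}).

This only asks that Einstein metrics be solutions, so it is weaker than equivalence. The potentials of sections \ref{sec:even} and \ref{sec:all} have this property with $\phi=0$, the Lorentz algebra being embedded diagonally in the second case. The map $\phi$ allows for connections of the MacDowell--Mansouri type used in \cite{FS}. If $V$ is Lorentz invariant and $V''$ is invertible at the maximally symmetric solution, the form of $B$ in (\ref{ansatz}) is automatic near that solution, because (\ref{eomB}) can be solved for $B$.

We use one external result on Einstein's equations. They are formally integrable in every signature, so any finite jet of a metric that satisfies them and their prolongations at a point is the jet of a local analytic solution \cite{Gasqui,Krug}. Apply this to the cubic Taylor polynomial of a metric in normal coordinates. It follows that $W$ and $\nabla W$ can be prescribed independently at a point, subject only to
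\begin{equation}\label{jets}
W\in\WW,\qquad\nabla_KW\in\WW,\qquad\nabla_{[K}W_{IJ]LM}=0.
\end{equation}

For the rest of this section we assume that $V$ accommodates general relativity and that $\dim\g<2N$.

\subsection{Reduction to the Lorentz components}

Write $\g=\so(\sigma)\oplus\mathfrak m$ as a sum of Lorentz modules, so that $\dim\mathfrak m<N$. We use standard facts on highest weights \cite{Hum}. For $D\geq5$, the adjoint module $\wedge^2:=\wedge^2\mathbb{C}^D$ is irreducible, and its highest weight is the highest root $\vartheta$. The module $\WW_{\mathbb C}$ is irreducible with highest weight $2\vartheta$. Both $\WW_{\mathbb C}$ and the trivial module occur exactly once in $\wedge^2\otimes\wedge^2$.

We claim that \emph{neither of them occurs in $\wedge^2\otimes E$ if $E$ is irreducible and $\dim E<N$}. For the trivial module this is Schur's lemma. If $\WW_{\mathbb C}$ occurs, then $E\subset\wedge^2\otimes\WW_{\mathbb C}$. The highest weight of $E$ is then $\mu=2\vartheta+\nu$, where $\nu$ is a root or zero. Since $\vartheta\geq-\nu$, we have $\mu\geq\vartheta$ in the dominance order. If $\mu=\vartheta$, then $\dim E=N$. Otherwise the weights of $E$ include all the roots, by saturation, and also the Weyl orbit of $\mu$. This orbit contains no root and spans the weight space, so its size is at least the rank. Again $\dim E\geq N$, which proves the claim.

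The claim applies to every constituent of $\mathfrak m_{\mathbb C}$ and of its dual. Thus the bracket of two values of $\phi$ lies in $\so(\sigma)$, and for some constants $\kappa$, $\beta_0$, and $\beta_1$ we have
\begin{gather}
[\phi(\theta_I),\phi(\theta_J)]=\kappa\,\theta_I\theta_J,\qquad F=W+(\lambda+\kappa)e^{(2)},\\
\mathcal B(W)=\beta_0e^{(D-2)}+\beta_1e^{(D-4)}W+O(W^2).\label{B01}
\end{gather}
Only the $O(W^2)$ terms can have components along $\mathfrak m^*$.

At first order in $W$, equation (\ref{eomB}) reads $V''(\mathcal B(0))[\beta_1e^{(D-4)}W]=W$. Therefore
\begin{equation}\label{beta1}
\beta_1\neq0,
\end{equation}
and $V''(\mathcal B(0))\neq0$. This implies $\beta_0\neq0$ as well. Indeed, differentiating (\ref{euler}) twice at $B=0$ would give $2V''(0)=\frac{D}{D-2}V''(0)$, and hence $V''(0)=0$.

Equation (\ref{eomA}) is
\[
d_\omega\mathcal B(W)+\mathrm{ad}^*_{\phi(e)}\wedge\mathcal B(W)=0.
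\]
The first term is linear in $\nabla W$ and the second does not contain it. By (\ref{jets}) they vanish separately. At $W=0$, the second term evaluated on $\phi(\theta_K)$ is a nonzero multiple of $\kappa\beta_0\,e^{(D-1)}\theta_K$. We conclude that
\begin{equation}\label{kappa}
\kappa=0,\qquad F=W+\lambda e^{(2)}.
\end{equation}

Let $b(W)$ be the endomorphism representing the $\so(\sigma)^*$ component of $\mathcal B(W)$. Let $b_k$ be its Taylor term of degree $k$, so that $b_1(W)=\beta_1W$. The vanishing of the first term gives
\begin{equation}\label{div}
\nabla_K\,b(W)^{KL}{}_{IJ}=0.
\end{equation}

\subsection{Consequences of the two field equations}

\paragraph{The equation for $B$.} Define the on-shell Lagrangian $\ell(W)$ by
\[
\ell(W)\,e^{(D)}:=\langle\mathcal B(W)\wedge F\rangle-V(\mathcal B(W)),
\]
and denote its Taylor terms by $\ell_k$. By (\ref{eomB}) and (\ref{kappa}), its derivative along $Z\in\WW$ is
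\begin{equation}\label{dl}
\ell'(W)[Z]=\tr(b(W)\circ Z).
\end{equation}
In particular, $k\ell_k=\tr(b_{k-1}\circ W)$. On the other hand, (\ref{euler}) gives
\[
\frac D2\,\ell=\tr(b\circ W)+\lambda\tr b.
\]
Comparing the terms of degree $k$, we find
\begin{equation}\label{rec}
\Big(\frac D2-k\Big)\ell_k=\lambda\tr b_k .
\end{equation}

\paragraph{The equation for $A$.} Off shell, equations like (\ref{div}) lead to Lovelock's theorem \cite{Lov,NN}. An off-shell treatment using decomposable curvature tensors appears in \cite{third}, and conserved forms on shell are studied cohomologically in \cite{BBH}. Here (\ref{div}) is known only on Einstein metrics, and we exploit it by testing it on complex null curvatures.

Let $\Pi\subset\mathbb{C}^D$ be a totally isotropic 2-plane, let $f$ be a bivector spanning $\wedge^2\Pi$, and put $Z_{IJKL}:=f_{IJ}f_{KL}$. For every $p\in\Pi$ we have $f\wedge f=0$, $p\wedge f=0$, and all contractions among $f$ and $p$ vanish. Thus $Z\in\WW_{\mathbb C}$, and $\nabla_KW=p_KZ$ solves the complexification of the linear conditions (\ref{jets}). Equation (\ref{div}) is linear in $\nabla W$, so
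\begin{equation}\label{null}
p_K\,b'(W)[Z]^{KL}{}_{IJ}=0\qquad\text{for all }p\in\Pi .
\end{equation}

Now take $m$ such planes $\Pi_i$, with tensors $Z_i$, and let $U:=\Pi_1+\dots+\Pi_m$. Differentiate (\ref{null}) $m-1$ more times and use the symmetry of the derivatives. This shows that
\begin{equation}\label{image}
\text{the image of }b^{[m]}(W)[Z_1,\dots,Z_m]\text{ lies in }\wedge^2U^\perp,
\end{equation}
where $b^{[m]}$ is the $m$th derivative of $b$.

Let $n:=\lfloor D/2\rfloor$ and $2\leq m\leq n$. Call the planes \emph{generic} if $U$ has dimension $2m$ and is nondegenerate. Generic planes exist. For example, take null vectors with $u_i\cdot v_j=\delta_{ij}$ and $u_i\cdot u_j=v_i\cdot v_j=0$, and set $\Pi_i=\mathrm{span}(u_i,v_{i+1})$ with indices modulo $m$. For $D\geq5$ the isotropic planes form a single $SO(D,\mathbb{C})$ orbit, so generic $m$-tuples are dense. Moreover, the tensors $Z$ span $\WW_{\mathbb C}$, by irreducibility. Hence a multilinear map that vanishes on the generic tuples $(Z_1,\dots,Z_m)$ is zero.

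For $m=n$ and generic planes, $\dim U^\perp\leq1$. Equation (\ref{image}) then gives
\begin{equation}\label{top}
b^{[n]}(W)=0\quad\text{for all }W.
\end{equation}
Therefore $b$ is a polynomial of degree at most $n-1$.

Next let $2\leq m\leq n-1$, and suppose that $b_m$ is equivariant under the full group $O(D,\mathbb{C})$. This is automatic for odd $D$, because $-\mathbf 1$ acts trivially on tensors of even rank. For generic planes, the subgroup $O(U^\perp)$ fixes every $Z_i$, so it commutes with $b^{[m]}(0)[Z_1,\dots,Z_m]$. Decompose
\[
\wedge^2=\wedge^2U^\perp\oplus(U^\perp\otimes U)\oplus\wedge^2U .
\]
Since $\dim U^\perp\geq2$, the first summand is a nontrivial irreducible $O(U^\perp)$-module. It is not isomorphic to $U^\perp$, as the action of $-\mathbf 1\in O(U^\perp)$ shows. Schur's lemma and (\ref{image}) give
\begin{equation}\label{proj}
b^{[m]}(0)[Z_1,\dots,Z_m]=c\,P_U ,
\end{equation}
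where $P_U$ is the orthogonal projector onto $\wedge^2U^\perp$ and the number $c$ depends on the $Z_i$.

\subsection{Vanishing cosmological constant}

If $\Lambda=0$, equation (\ref{rec}) with $k=2$ gives $(D-4)\ell_2=0$. But $\ell_2=\frac12\beta_1\tr(W\circ W)$, which is not identically zero by (\ref{beta1}). This contradiction rules out $\Lambda=0$ for every $D\geq5$.

\subsection{Odd dimensions}

Let $D=2n+1$, so that the factor $D/2-k$ in (\ref{rec}) never vanishes. We show by descending induction that $b_n,b_{n-1},\dots,b_1$ are all zero. Equation (\ref{top}) gives $b_n=0$.

Suppose that $b_{m+1}=0$, with $1\leq m\leq n-1$. Then $\ell_{m+1}=0$ by (\ref{rec}), and (\ref{dl}) implies
\begin{equation}\label{orth}
\tr\big(b^{[m]}(0)[Z_1,\dots,Z_m]\circ Z\big)=0\qquad\text{for all }Z\in\WW_{\mathbb C}.
\end{equation}
For $m\geq2$, take generic planes. Choose orthonormal vectors $x_1,x_2\in U^\perp$ and $z_1,z_2\in U$. The bivector
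\[
f=(x_1+\mathrm{i}z_1)\wedge(x_2+\mathrm{i}z_2)
\]
represents an isotropic plane, and $P_Uf=x_1\wedge x_2$. Its tensor $Z$ therefore has $\tr(P_U\circ Z)=1$. Equations (\ref{proj}) and (\ref{orth}) give $c=0$, and hence $b_m=0$.

For $m=1$, equation (\ref{orth}) implies $\beta_1\tr(W\circ W)=0$ for all $W$. This contradicts (\ref{beta1}) and completes the proof of (C).

\subsection{Uniqueness in even dimensions}

The same relations show that the Euler term of section \ref{sec:even} is forced. Let $D=2n\geq6$, $\Lambda\neq0$, and $\g=\so(\sigma)$, and assume that $b$ is also equivariant under reflections. We claim that
\begin{equation}\label{rigid}
\mathcal B(W)=c_0\,e^{(D-2)}+\alpha R^{(n-1)},\qquad R=W+\lambda e^{(2)},
\end{equation}
for some constants $c_0$ and $\alpha\neq0$.

Equation (\ref{div}) is linear in $b$. So is (\ref{rec}), once $k\ell_k$ is replaced by $\tr(b_{k-1}\circ W)$. Both terms of (\ref{rigid}) satisfy these equations, since (\ref{Veven}) does so for more than one value of $\alpha$. The part of $R^{(n-1)}$ linear in $W$ is $\lambda^{n-2}(D-5)!!\,e^{(D-4)}W$, which is nonzero. We can therefore choose $c_0$ and $\alpha$ to match (\ref{B01}), and $\alpha\neq0$ by (\ref{beta1}).

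The difference of the two sides of (\ref{rigid}) then has $b_0=b_1=0$. If its term $b_{m-1}$ vanishes, with $2\leq m\leq n-1$, then (\ref{rec}) gives $\tr b_m=0$. Since $\tr P_U\neq0$, equation (\ref{proj}) gives $b_m=0$. Together with (\ref{top}), this proves (\ref{rigid}). By (\ref{eomB}) and (\ref{euler}), the values of $V$ and $V'$ on these configurations are fixed as well.

\paragraph{Remark.} Equation (\ref{kappa}) was derived for every $D\geq5$ and every $\Lambda$. A MacDowell--Mansouri connection for the (anti-)de Sitter algebra has $\kappa\neq0$, and this algebra has dimension $N+D<2N$. The construction of \cite{FS} therefore has no smooth analog of the form (\ref{ansatz}) in any dimension above four.

\section{Conclusions}

General relativity can be written as a $BF$ theory plus a gauge-invariant potential in every dimension $D\geq4$ and for every cosmological constant. This removes the simplicity constraints and their Lagrange multipliers from higher-dimensional $BF$ gravity. For $D\geq5$, the least dimension of a gauge algebra $\g\supset\so(\sigma)$ with a potential that accommodates general relativity is
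\begin{center}
\begin{tabular}{lcc}
 & $\Lambda\neq0$ & $\Lambda=0$\\
$D$ even & $D(D-1)/2$ & $D(D-1)$\\
$D$ odd & $D(D-1)$ & $D(D-1)$
\end{tabular}
\end{center}
and these values are attained by (\ref{Veven}) and (\ref{Vdouble}).

Two limitations should be kept in mind. First, the potentials are algebraic functions given by an explicit parametrization or by an explicit stationarity problem. We have not expressed them by radicals, as can be done in four dimensions. Second, the lower bound concerns the identification (\ref{ansatz}) of the fields. It does not exclude identifications that involve derivatives of the curvature, or potentials that are singular at the maximally symmetric solution.

\end{document}
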